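\documentclass{article}
\usepackage{amssymb,amsmath}

\newenvironment{proof}{\begin{trivlist}\item[]{\it Proof.}}{\hfill$\square$\end{trivlist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\W}{\mathbb W}
\newcommand{\1}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{The range of Lieb's inequality for the $\alpha$--permanent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frenkel proved Lieb's inequality for the $\alpha$--permanent of a positive semi-definite Hermitian $n\times n$ matrix when $\alpha$ is a nonnegative integer or $\alpha\ge n-1$. We prove it for $\alpha\ge Cn^{2/5}$. In particular, the $\alpha$--permanent is nonnegative in this range. We show that the exponent $2/5$ cannot be lowered below $1/3$, but we are unable to close this gap. In terms of ranks our answer is exact: for $\alpha\ge0$, the inequality holds for all matrices whose two diagonal blocks have rank at most $r$ if and only if $\alpha$ is an integer or $\alpha\ge r-1$.
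\end{abstract}

\section{Introduction}

The $\alpha$--permanent of an $n\times n$ matrix $A=(a_{ij})$, introduced by Vere-Jones [V], is
$$\per_\alpha A=\sum_{\pi\in\mathfrak S_n}\alpha^{\nu(\pi)}a_\pi,\qquad a_\pi=\prod_{i=1}^na_{i,\pi(i)},$$
where $\nu(\pi)$ counts the cycles of $\pi$. In this paper $\alpha\ge0$, and $A$ is positive semi-definite Hermitian (p.s.d.H.). We split $[n]=\{1,\dots,n\}$ into $I=[n']$ and $J=[n]\setminus I$, and accordingly write
$$A=\begin{pmatrix}A'&B\\B^*&A''\end{pmatrix},\qquad
A_t=\begin{pmatrix}A'&tB\\tB^*&A''\end{pmatrix}.$$
Our subject is the inequality
\begin{equation}\label{Lieb}
\per_\alpha A\ge\per_\alpha A'\cdot\per_\alpha A'',
\end{equation}
which for $\alpha=1$ is due to Lieb [L]. Let $\alpha_n$ be the least nonnegative number such that \eqref{Lieb} holds for all $\alpha\ge\alpha_n$ and all partitioned p.s.d.H.\ matrices of size $n$. Frenkel [F] proved $\alpha_n\le n-1$, and a theorem of Br\"and\'en [Br] implies $\alpha_n\to\infty$. We shall prove that, for large $n$,
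$$cn^{1/3}\le\alpha_n\le Cn^{2/5}$$
with positive absolute constants $c$ and $C$.

Section~\ref{exp} contains the identities we need. The results are stated and compared with earlier work in Section~\ref{ineq}. The upper bound is proved in Section~\ref{pf}. The letter $C$ denotes absolute constants, not always the same.

\section{Expansion formulae}\label{exp}

Write $A=V^*V$, where $V$ has columns $v_1,\dots,v_n\in\C^n$. Let $\per^{(k)}_\alpha A$ be the sum of $\alpha^{\nu(\pi)}a_\pi$ over those $\pi$ that send exactly $k$ elements of $I$ into $J$. Then
$$\per_\alpha A_t=\sum_kt^{2k}\per_\alpha^{(k)}A,\qquad
\per_\alpha^{(0)}A=\per_\alpha A'\cdot\per_\alpha A''.$$

Let $\Phi_k=\sum_{\sigma\in\mathfrak S_k}\alpha^{\nu(\sigma)}\sigma$ act on $k$-th tensor powers. By Schur--Weyl duality and a formula of Jucys [J], the space $(\C^r)^{\otimes k}$ is an orthogonal sum of components indexed by the partitions $\la$ of $k$ with at most $r$ parts, on which $\Phi_k$ acts as the scalar
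\begin{equation}\label{content}
(\alpha)_\la=\prod_{(i,j)\in\la}(\alpha+j-i).
\end{equation}

A \emph{path} is a nonempty sequence $(i_1,\dots,i_l)$ of distinct indices. We attach to it the operator $\Pi=v_{i_1}v_{i_1}^*\cdots v_{i_l}v_{i_l}^*$. Put
$$T'_k=\sum\per_\alpha A[I_0]\cdot\Pi_1\otimes\dots\otimes\Pi_k,$$
where the sum is over ordered $k$-tuples of disjoint paths in $I$, and $A[I_0]$ is the principal submatrix on the part of $I$ that they leave uncovered. Define $T''_k$ in the same way from $J$. Similar sums over paths and cycles describe noncentral Wishart moments [KN].

\begin{lemma}\label{paths}
For $1\le k\le\min(|I|,|J|)$, we have
$$k!\,\per^{(k)}_\alpha A=\tr(\Phi_kT'_kT''_k),$$
and $(n'-k)!\,\Phi_kT'_k$ is the partial trace of $\Phi_{n'}T'_{n'}$ over the last $n'-k$ tensor factors.
\end{lemma}

\begin{proof}
Take $k$ paths in $I$, $k$ paths in $J$ and $\sigma\in\mathfrak S_k$. Append the $l$-th path in $J$ to the $l$-th path in $I$, and close the resulting $k$ paths into cycles according to $\sigma$. Together with cycles on the uncovered parts of $I$ and $J$, this gives a permutation counted by $\per_\alpha^{(k)}$, with the correct weight. Each such permutation arises once for each ordering of its $k$ paths in $I$.

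For the second claim, note that $T'_{n'}$ is the sum of $\bigotimes_iv_iv_i^*$ over all orderings of $I$. Fix an ordering and mark its first $k$ elements $i_1,\dots,i_k$. Multiplication by $\Phi_{n'}$ and the partial trace give
$$\sum_{\pi\in\mathfrak S(I)}\alpha^{\nu(\pi)}\prod_{i\text{ unmarked}}a_{i,\pi(i)}\ \bigotimes_{l=1}^kv_{\pi(i_l)}v_{i_l}^*.$$
Cutting the cycles after each marked element identifies $\pi$ with a triple: $k$ paths ending at $i_1,\dots,i_k$, a permutation $\sigma$ of these paths, and a permutation $\pi_0$ of the uncovered set. Since $\nu(\pi)=\nu(\sigma)+\nu(\pi_0)$, the claim follows.
\end{proof}

Operators on a subspace $H\subseteq\C^n$ are extended by zero on $H^\perp$, while their inverses and determinants are taken on $H$. An inequality ``on $H$'' compares quadratic forms restricted to $H$. We write $\1_H$ for the orthogonal projection onto $H$, and $\re Y=(Y+Y^*)/2$.

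For a real $\beta$ and an operator $R$, define a linear functional $\W_{\beta,R}$ on polynomials in the entries of a matrix $W$ by the identity of power series
$$\W_{\beta,R}\,e^{\tr TW}=\det(\1-RT)^{-\beta}.$$
We abbreviate $\W_{\beta,\1_H}$ to $\W_{\beta,H}$. These are the moments of a complex Wishart distribution when such a distribution exists, but in general the functional is not positive. The master theorem of [V] says that
\begin{equation}\label{Wick}
\W_{\beta,R}\prod_lx_l^*Wy_l=\per_\beta(x_l^*Ry_m)_{l,m}.
\end{equation}
If $Y=\1_H(\1-T)\1_H$ satisfies $\re Y>0$ on $H$, we put
\begin{equation}\label{tilt}
\W_{\beta,H}\bigl[f(W)e^{\tr TW}\bigr]=(\det Y)^{-\beta}\,\W_{\beta,Y^{-1}}f.
\end{equation}
This definition commutes with differentiation in $T$.

The next lemma is a partial form of the classical Bartlett decomposition. It splits off a part of $\W_{\beta,H}$ that is a true expectation. Let $H_1\subseteq H$, let $e_1,\dots,e_d$ be an orthonormal basis of $H\cap H_1^\perp$, and let $k$ be an integer with $d\le k<\beta$. Take independent random vectors $g_1,\dots,g_k$ as follows. For $l\le d$, the vector $g_l$ is the sum of $\sqrt{\gamma_l}\,e_l$, where $\gamma_l$ is a gamma variable of shape $\beta-l+1$, and an independent standard complex Gaussian vector in $H\cap\{e_1,\dots,e_l\}^\perp$. For $l>d$, it is a standard complex Gaussian vector in $H_1$.

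\begin{lemma}\label{Bartlett}
Put $U=\sum g_lg_l^*$ and $\beta_1=\beta-k$. For Hermitian $T$ with $T<\1$ on $H$, we have
\begin{equation}\label{Laplace}
\E e^{\tr TU}=\det(\1-\1_HT)^{-\beta}\det(\1-\1_{H_1}T)^{\beta_1}.
\end{equation}
Hence $\W_{\beta,H}f(W)=\E\,\W_{\beta_1,H_1}f(U+W)$ for every polynomial $f$.
\end{lemma}

\begin{proof}
Let $D_l$ be the determinant of the compression of $\1-T$ to $H\cap\{e_1,\dots,e_l\}^\perp$. Integrating the Gaussian part first, we get
$$\E e^{g_l^*Tg_l}=D_l^{-1}(D_{l-1}/D_l)^{-(\beta-l+1)}$$
for $l\le d$, and $D_d^{-1}$ for $l>d$. The product telescopes.
\end{proof}

Finally, put $w=V^*WV$, $Z=\mathrm{diag}(z_1,\dots,z_n)$, $\partial_k=\partial/\partial z_k$, and
$$M=(m_{kl})=\sqrt{-1}\begin{pmatrix}0&B\\-B^*&0\end{pmatrix}.$$
The matrix $M$ is Hermitian. Define
$$F(W)=\prod_kw_{kk},\qquad
P(W)=\prod_k(w_{kk}+\partial_k)\,\tr\bigl[(\alpha ZM+ZMZw)^2\bigr]\Big|_{z=0}.$$
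Both polynomials are real for Hermitian $W$, and $\W_{\alpha,\C^n}F=\per_\alpha A$.

\begin{lemma}\label{deriv}
We have
$$\W_{\alpha,\C^n}P=2\alpha\sum_kk\per_\alpha^{(k)}A=\alpha\,\frac d{dt}\per_\alpha A_t\Big|_{t=1}.$$
\end{lemma}

\begin{proof}
Let subscripts on $F$ indicate omitted factors. Summing over distinct indices, we have
\begin{equation}\label{P}
\begin{aligned}
P={}&\alpha^2\sum m_{kl}m_{lk}F_{kl}+2\alpha\sum m_{kl}m_{ll'}w_{l'k}F_{kll'}\\
&+\sum m_{kl}w_{lk'}m_{k'l'}w_{l'k}F_{klk'l'}.
\end{aligned}
\end{equation}
Give an arc $k\to l$ the sign $\sigma_{kl}=1$ if it goes from $I$ to $J$, the sign $-1$ if it goes from $J$ to $I$, and $0$ otherwise. By \eqref{Wick}, $\W_{\alpha,\C^n}P$ is the sum of
$$-\sigma_{kl}\,\sigma_{k'l'}\,\alpha^{\nu(\pi\circ(k\,k'))}a_\pi$$
over all $\pi$ and all ordered pairs of distinct arcs $k\to l$, $k'\to l'$ of $\pi$. The three sums in \eqref{P} cover the cases where two, one or none of the equalities $l=k'$, $l'=k$ hold.

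The exponent is $\nu(\pi)+1$ if the two arcs lie on the same cycle, and $\nu(\pi)-1$ otherwise. The signs along any cycle add up to zero. So summing over the second arc gives $\sigma_{kl}^2\alpha^{\nu(\pi)+1}a_\pi$, and the Lemma follows.
\end{proof}

\section{Inequalities and counterexamples}\label{ineq}

Shirai and Takahashi [Sh, ShT] conjectured that $\per_\alpha A\ge0$ for all $\alpha\ge1$, and Shirai proved this for integer $\alpha$ and for $\alpha\ge\rk A-1$. Frenkel [F] proved \eqref{Lieb} for integer $\alpha$ and for $\alpha\ge n-1$, and conjectured it for $\alpha\ge1$. Both conjectures are false. Using work of Scott and Sokal [SS], Br\"and\'en [Br] showed that for every non-integer $\alpha>0$ some p.s.d.H.\ matrix has negative $\alpha$--permanent. His argument gives no bound on its size.

Related product inequalities have since been proved by Barthe and Cordero-Erausquin [BC], Ouimet and Greaves [OG] and Wang [W]. They concern Gaussian and Wishart distributions, and in dimension $n$ the complex Wishart distribution exists only for integer $\alpha$ and for $\alpha\ge n-1$. Our main result goes far outside this range. As far as we know, even the nonnegativity of $\per_\alpha A$ was not known above any sublinear threshold.

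\begin{theorem}\label{main}
There is an absolute constant $C_*$ with the following property. If $\alpha\ge C_*n^{2/5}$ and $A\in M_n(\C)$ is p.s.d.H., then $\per_\alpha A_t$ is nondecreasing for $0\le t\le1$. In particular, \eqref{Lieb} holds.
\end{theorem}

The proof is given in Section~\ref{pf}. The next theorem improves Frenkel's condition for small $n$ as well. Its coefficientwise form extends Lieb's result [L] for $\alpha=1$.

\begin{theorem}\label{rank}
Suppose that $A$ is p.s.d.H.\ and $\alpha\ge\max(\rk A',\rk A'')-1$. Then $\per_\alpha^{(k)}A\ge0$ for all $k\ge1$. In particular, \eqref{Lieb} holds.
\end{theorem}

\begin{proof}
By continuity, we may assume that the inequality on $\alpha$ is strict. Let $H$ be the span of the $v_i$ with $i\in I$. Then $T_l'$ is an operator on $H^{\otimes l}$ that commutes with $\Phi_l$, and $\Phi_l$ is positive definite on this space by \eqref{content}. Clearly $T'_{n'}\ge0$, so $\Phi_{n'}T'_{n'}\ge0$. Partial traces preserve positivity, so Lemma~\ref{paths} gives $\Phi_kT_k'\ge0$, and hence $T_k'\ge0$. Similarly $T_k''\ge0$. Thus $\tr(\Phi_kT'_k\cdot T''_k)\ge0$.
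\end{proof}

\begin{corollary}
Let $A\in M_n(\C)$ be p.s.d.H. If $\alpha\ge\min(\lceil n/2\rceil-1,\,C_*n^{2/5})$, then
$$\per_\alpha A\ge\alpha^n\prod_{i=1}^na_{ii}\ge0.$$
If $\alpha\ge2\min(\rk A-1,\,C_*n^{2/5})$, then $\per_{\alpha/2}A\ge2^{-n}\per_\alpha A$.
\end{corollary}

\begin{proof}
For the first claim, halve the index set repeatedly and use \eqref{Lieb}. For the second, apply \eqref{Lieb} with parameter $\alpha/2$ to each term of
$$\per_\alpha A=\sum_{K\subseteq[n]}\per_{\alpha/2}A[K]\cdot\per_{\alpha/2}A[[n]\setminus K],$$
which is a case of [F, Lemma 2.1].
\end{proof}

In the opposite direction, we make Br\"and\'en's theorem explicit and quantitative. Let $\langle\alpha\rangle$ be the distance from $\alpha$ to the nearest integer.

\begin{theorem}\label{counter}
For every non-integer $\alpha>0$, there is a p.s.d.H.\ matrix $A$ with $\per_\alpha A<0$, of rank $r=\lceil\alpha\rceil+1$ and size at most $Cr^2(r+\log(1/\langle\alpha\rangle))$.
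\end{theorem}

\begin{proof}
Choose an odd prime $q$ with $r\le q\le2r$, a primitive $q$-th root of unity $\zeta$, and a positive multiple $m$ of $q^2$. Let $v_1,\dots,v_n\in\C^r$ consist of $m/q^2$ copies of each vector
$$r^{-1/2}\bigl(\zeta^{xj+yj^2}\bigr)_{j=1}^r\qquad(x,y\in\mathbb F_q),$$
together with $\lfloor m/r^2\rfloor$ copies of each standard basis vector. For $r=q$ these are the mutually unbiased bases of [WF]. Let $A$ be their Gram matrix. We have $1+1/(2r)\le n/m\le2$ and $\sum v_iv_i^*=(n/r)\1$. An unordered pair in $\mathbb F_q$ is determined by its sum and its sum of squares, so for $W,W'\ge0$ we get
\begin{equation}\label{design}
\sum_i(v_i^*Wv_i)(v_i^*W'v_i)\le\frac m{r^2}(\tr W\tr W'+\tr WW').
\end{equation}

Let $W\ge0$ have trace $1$, let $u$ be a unit vector in its kernel, and put $W'=W+\tau uu^*$. If $F(W)>0$, then the Cauchy--Schwarz inequality and \eqref{design}, applied to $uu^*$ and $W'$, give
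$$\log\frac{F(W')}{F(W)}\ge\tau\sum_i\frac{|u^*v_i|^2}{v_i^*W'v_i}\ge\frac{\tau n^2}{m(1+2\tau)}.$$
Therefore
\begin{equation}\label{gain}
F(W')\ge(1+\tau)^ne^{n/(80r^2)}F(W)\qquad\text{for }\frac1{16r}\le\tau\le\frac1{8r}.
\end{equation}

By \eqref{content}, $\per_\alpha A=\sum_\la(\alpha)_\la\omega_\la$, where $\omega_\la$ is the squared norm of the $\la$-component of $v_1\otimes\dots\otimes v_n$. The number $(\alpha)_\la$ is positive if $\la_r=0$ and negative otherwise. Split the sum accordingly as $\Sigma_+-\Sigma_-$.

The average of $F$ over the Hermitian matrices with eigenvalues $t_1,\dots,t_r$ is $\bar F(t)=\sum\omega_\la s_\la(t)/s_\la(1^r)$, where $s_\la$ is the Schur function. Put $a=r-1-\alpha\in(0,1)$ and $\beta=\alpha+1$. For $k=r-1$ and $k=r$, consider the Laguerre probability density
$$\frac1{Z_k}\prod_{i<j\le k}(t_i-t_j)^2\prod_{j\le k}t_j^{\beta-k}e^{-t_j},\qquad Z_k=\prod_{j=1}^kj!\,\Gamma(\beta-j+1),$$
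on $(0,\infty)^k$. Under it, $s_\la$ has mean $(\beta)_\la s_\la(1^k)$, see [FK]. Let $E_k$ be the mean of $\bar F$, with $t_r=0$ if $k=r-1$. Then
$$E_r=\sum(\beta)_\la\omega_\la,\qquad
E_{r-1}=\sum\frac{(\beta)_\la(r-1)_\la}{(r)_\la}\,\omega_\la\ge\Sigma_+,$$
where the inequality holds box by box because $\alpha<r-1$. Also $E_{r-1}>0$. By the AM--GM inequality and $n\ge r^2$,
$$\frac{|(\alpha)_\la|}{(\beta)_\la}=\prod_{i=1}^r\frac{|\alpha-i+1|}{|\alpha-i+1+\la_i|}\ge\frac{a(1-a)(r-2)!}{(2n/r)^r}.$$

To compare $E_r$ with $E_{r-1}$, write $t=\sigma\cdot(t',\tau)$ with $t'_1+\dots+t'_{r-1}=1$, and integrate out $\sigma$. This produces the factors $\Gamma(n+r\beta)(1+\tau)^{-n-r\beta}$ and $\Gamma(n+(r-1)\beta)$, respectively. By \eqref{gain},
$$\frac{E_r}{E_{r-1}}\ge\frac{n^{r-1}e^{n/(80r^2)}}{r!\,\Gamma(1-a)}\,
\inf_{t'}\int_{1/(16r)}^{1/(8r)}\frac{\tau^{-a}}{(1+\tau)^{r\beta}}\prod_{j<r}\frac{(t_j'-\tau)^2}{t_j'}\,d\tau.$$
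We have $\prod t_j'\le(r-1)^{1-r}$. The square of a monic polynomial of degree $r-1$ has integral at least $(h/C)^{2r-1}$ over an interval of length $h$, the minimum being attained by a Legendre polynomial. So the infimum is at least $(Cr)^{-r}$. Since $\Gamma(1-a)\le1/(1-a)$, we obtain
$$\Sigma_++\Sigma_-\ge C^{-r}a(1-a)^2n^{-1}e^{n/(80r^2)}E_{r-1}.$$
This exceeds $2E_{r-1}\ge2\Sigma_+$ as soon as $m\ge Cr^2(r+\log(1/\langle\alpha\rangle))$.
\end{proof}

Take the smallest leading principal submatrix of this $A$ with negative $\alpha$--permanent, and split off its last index. Then \eqref{Lieb} fails. So the rank condition of Theorem~\ref{rank} cannot be relaxed for any non-integer $\alpha$, while integer $\alpha$ is covered by [F]. Taking $\langle\alpha\rangle=1/2$ and adding an identity block, we also get $\alpha_n\ge cn^{1/3}$ for large $n$.

The main theorem of [F] also contains a Fischer-type inequality. For that one, the linear threshold is essentially correct.

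\begin{proposition}
The inequality $(-1)^n\per_{-\alpha}A\le(-1)^n\per_{-\alpha}A_0$ holds for all partitioned p.s.d.H.\ matrices of size $n$ if and only if $\alpha$ is an integer or $\alpha\ge n-2$.
\end{proposition}

\begin{proof}
By [F, Theorem 2.2], $(-1)^n\per_{-\alpha}A=\sum_{k}\binom\alpha k\sum\prod_j\det A[I_j]$, the inner sum being over ordered partitions of $[n]$ into $k$ nonempty parts. The term $k=n$ is the same for $A$ and $A_0$. The other terms are compared by Fischer's inequality, as in [F].

Conversely, let $\alpha<n-2$ be a non-integer and put $n'=\lceil\alpha\rceil+1$. Let $A$ be the direct sum of the all-ones matrix of size $n'+1$ and an identity matrix. The right side minus the left side is $n'\alpha^{n-n'-1}\cdot\alpha(\alpha-1)\cdots(\alpha-n'+1)<0$.
\end{proof}

We believe that our counterexamples have the right size, but we cannot prove it.

\begin{conj}
Theorem~\ref{main} holds with $n^{1/3}$ in place of $n^{2/5}$.
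\end{conj}

\section{Proof of Theorem~\ref{main}}\label{pf}

Let $c>0$ be a small absolute constant, let $\alpha$ be large in terms of $c$, and assume that
$$n\le\kappa\alpha^2,\qquad\text{where }\kappa=c\sqrt\alpha\ge1.$$
The constants $C$, $C_0$, $C_1$ below do not depend on $c$. Since $A_t$ is p.s.d.H.\ for $0\le t\le 1$, Lemma~\ref{deriv} reduces the theorem to the inequality $\W_{\alpha,\C^n}P\ge0$. We may assume that all $v_i\ne0$.

We shall apply Lemma~\ref{Bartlett} repeatedly. Each application halves the parameter and discards the directions in which the remaining functional is large. With overwhelming probability, we arrive at a functional whose value can be shown directly to be positive. The exceptional outcomes are bounded in absolute value.

Put $\psi(y)=y-1-\log y$, and note that $y\le2+2\psi(y)$. For positive definite $R,R'$ on $H$, put
$$\Psi(R|R')=\tr\psi(R'^{-1/2}RR'^{-1/2}),\qquad\Psi(R)=\Psi(R|\1_H).$$
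If $R'^{-1}=\1_H(\1-S)\1_H$, then
\begin{equation}\label{Psi}
\Psi(R)-\tr SR=\Psi(R|R')-\log\det R'.
\end{equation}
For $H_1\subseteq H$, let $R_{H_1}$ be the inverse of the compression of $R^{-1}$ to $H_1$. Since $v^*R_{H_1}v=\max_{x\in H_1}(2\re v^*x-x^*R^{-1}x)$, this operator increases with $H_1$.

A \emph{state} is a triple $(\beta,H,X)$ with $\beta\ge1$ and $X\ge0$, such that $v_i^*(X+\1_H)v_i>0$ for all $i$. To a state we attach the real numbers
$$N=\W_{\beta,H}P(X+W),\qquad G=\max_{R>0\text{ on }H}F(X+\beta R)\,e^{-\beta\Psi(R)}.$$
Concave relaxations of this kind are used for the ordinary permanent in [AGOS, YP] and, with an entropy term, in [AE]. Let $R$ be the unique maximizer, and put
$$d_i=v_i^*Xv_i,\quad s_i=\frac1{d_i+\beta v_i^*Rv_i},\quad\eps_i=1-s_id_i,\quad b=\sum_{k,l}|m_{kl}|^2s_ks_l.$$
With $S=\sum s_iv_iv_i^*$, the condition for the maximum reads
\begin{equation}\label{crit}
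R^{-1}=\1_H(\1-S)\1_H.
\end{equation}
Rescaling the $v_i$ by positive numbers multiplies $N$ and $G$ by the same factor and does not change $R$, $\eps_i$ or $b$. Our goal is $N\ge0$ for the \emph{initial state} $(\alpha,\C^n,0)$.

\subsection*{Two analytic estimates}

Both estimates treat one factor of the product at a time, in the spirit of Gurvits's capacity bounds [G] and the barrier method of [MSS].

Let $0\le q<1$, let $\zeta$ have density $1+\re\zeta$ with respect to the uniform distribution on the unit circle, and put $\xi=2\zeta/(1+q\zeta)$. Then $\xi$ lies on the circle with diameter $[-2/(1-q),\,2/(1+q)]$. If $f$ is holomorphic on the closed disc bounded by this circle, then expansion in powers of $\zeta$ gives
\begin{equation}\label{xi}
\E f(\xi)=f(0)+f'(0).
\end{equation}
Moreover, $\E|\xi|^2\le2/q$ for $q>0$, because $|1+q\zeta|^2\ge2q(1+\re\zeta)$.

\begin{lemma}\label{upper}
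Let $\beta\ge8$, and let $(d_i,u_i)\ne(0,0)$ be finitely many pairs with $d_i\ge0$ and $u_i\in H$. There is an $R>0$ on $H$ such that, with $x_i=\beta u_i^*Ru_i$, we have $\sum u_iu_i^*/(d_i+x_i)\le\1$ and
$$\Bigl|\W_{\beta,H}\prod_i(d_i+u_i^*Wu_i)\Bigr|\le e^{-\beta\Psi(R)}\prod_i(d_i+x_i)\exp\frac{4x_i^2}{\beta(d_i+x_i)^2}.$$
\end{lemma}

\begin{proof}
Put $\phi_i(x)=\log(d_i+x)+4x^2/(\beta(d_i+x)^2)$. The second derivative of $x^2/(d+x)^2$ is at most $2/(d+x)^2$, so $\phi_i$ is concave for $x>0$. Also $\phi_i'(x)\ge1/(d_i+x)$. For operators on $H$ with $\re Y>0$ and $Y_0>0$, put
\begin{align*}
L_k(Y)&=\W_{\beta,H}\Bigl[e^{\tr(\1_H-Y)W}\prod_{i\le k}(d_i+u_i^*Wu_i)\Bigr],\\
\Lambda_k(Y_0)&=\max_R\exp\Bigl(\sum_{i\le k}\phi_i(\beta u_i^*Ru_i)-\beta\Psi(R)+\beta\tr(\1_H-Y_0)R\Bigr).
\end{align*}
The maximizer satisfies $Y_0=R^{-1}+\sum_{i\le k}\phi_i'(x_i)u_iu_i^*$. So it suffices to prove $|L_k(Y)|\le\Lambda_k(\re Y)$ and take $Y=\1_H$. For $k=0$, this is the inequality $|\det Y|\ge\det\re Y$.

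For the induction step, let $R$ attain $\Lambda_{k-1}(Y_0)$, where $Y_0=\re Y$. Write $u=u_k$, $d=d_k$, $x=\beta u^*Ru$. For real $t$ with $tx<\beta$, we have $Y_0-tuu^*\ge R^{-1}-tuu^*>0$. Replacing each $\phi_i$ by its tangent and using \eqref{Psi}, we get
$$\Lambda_{k-1}(Y_0-tuu^*)\le\Lambda_{k-1}(Y_0)(1-tx/\beta)^{-\beta}.$$
Put $f(z)=e^{-xz}L_{k-1}(Y-zuu^*)$, so that $L_k(Y)=(d+x)f(0)+f'(0)$. By \eqref{xi} with $q=0$, and since $-\log(1-y)-y\le y^2$ for $|y|\le1/2$,
$$|L_k(Y)|\le(d+x)\max_{|z|=2/(d+x)}|f(z)|\le e^{\phi_k(x)}\Lambda_{k-1}(Y_0)\le\Lambda_k(Y_0).$$
\end{proof}

Put $\eta=80/\sqrt\alpha$.

\begin{lemma}\label{last}
Consider a state with $\beta<2$ and all $d_i>0$. Suppose that some $\hat R>0$ on $H$ satisfies
$$\hat R\le80\kappa\1,\qquad\alpha v_i^*\hat Rv_i\le80d_i\ \ (i\in[n]),\qquad
\hat R^{-1}+(1+\eta)\sum\frac{v_iv_i^*}{d_i}\le\1\text{ on }H.$$
Then $N\ge e^{-C\kappa^2}Gb$.
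\end{lemma}

\begin{proof}
Rescale so that all $d_i=1$. We write $\|\cdot\|$ for the Hilbert--Schmidt norm.

\emph{A positive representation.} Let $\Omega=\{z\in\C^n:\re z_i<1+\eta\text{ for all }i\}$. For $z\in\Omega$, the operator $Y(z)=\1_H(\1-\sum z_iv_iv_i^*)\1_H$ satisfies $\re Y\ge\hat R^{-1}$. Hence $\hat R^{-1/2}Y^{-1}\hat R^{-1/2}$ is a contraction. Fix $\theta\in[0,2]$ and put $h=(\det Y)^{-\theta}$. Then
$$|\partial_i\log h|=\theta|v_i^*Y^{-1}v_i|\le\rho:=160/\alpha\qquad\text{on }\Omega.$$
For $g$ holomorphic on $\Omega$, define $g_n=g$ and $g_{k-1}=(1+\partial_k)g_k|_{z_k=0}$. Let $\xi_1,\dots,\xi_n$ be independent copies of $\xi$ with $q=1-\sqrt\rho$, and define successively
$$z_k=\la_k\xi_k,\qquad\la_k=\Bigl(1+\frac{\partial_kh_k}{h_k}(z_1,\dots,z_{k-1},0)\Bigr)^{-1}.$$
We claim that $h_k$ has no zeros, that this recursion stays in $\Omega$ when started from any $z_1,\dots,z_k$ with real parts less than $1+\eta$, and that the resulting expectation of $g(z)$ is $(gh)_k/h_k$, for every $g$.

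This is trivial for $k=n$. Suppose it holds for $k$. Taking $g=\partial_k\log h$ shows that $|\partial_kh_k/h_k|\le\rho$. So $|\la_k-1|\le2\rho$, and $h_{k-1}=\la_k^{-1}h_k|_{z_k=0}$ has no zeros. The disc in \eqref{xi}, multiplied by $\la_k$, lies in the half-plane $\re z\le1+5\sqrt\rho<1+\eta$. With $f=(gh)_k/h_k$, we have
$$(gh)_{k-1}/h_{k-1}=(f+\la_k\partial_kf)|_{z_k=0},$$
so \eqref{xi} proves the claim for $k-1$.

The number $Q_\theta=h_0$ is real and nonzero, depends continuously on $\theta$, and equals $1$ for $\theta=0$. We have proved that
\begin{equation}\label{rep}
\prod_k(1+\partial_k)(gh)\Big|_{z=0}=Q_\theta\,\E g(z),\qquad Q_\theta>0.
\end{equation}

Given the earlier variables, $z_k$ has mean $\la_k=1+O(1/\alpha)$ and second absolute moment at most $5$. Let $a_k$ be vectors in a Hilbert space which are constant for $k\in I$ and depend only on $(z_i)_{i\in I}$ for $k\in J$. Write $z_k-1=(z_k-\la_k)+(\la_k-1)$. Orthogonality of martingale differences and the Cauchy--Schwarz inequality give
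\begin{equation}\label{mart}
\E\Bigl\|\sum_k(z_k-1)a_k\Bigr\|^2\le C\Bigl(1+\frac n{\alpha^2}\Bigr)\sum_k\E\|a_k\|^2\le C\kappa\sum_k\E\|a_k\|^2.
\end{equation}
The same holds for $\bar z$.

\emph{A lower bound for $Q_\beta$.} Put $R_0=Y(1,\dots,1)^{-1}\le\hat R$ and
$$T=\sum(z_k-1)R_0^{1/2}v_kv_k^*R_0^{1/2}.$$
Then $|\E\tr T|\le C\kappa$, and $\E\|T\|^2\le C\kappa^2$ by \eqref{mart}. We have $\log|\det(\1-T)|\le-\re\tr T+\|T\|^2/2$ for every matrix $T$. So \eqref{rep} gives
$$\frac d{d\theta}\log Q_\theta=-\E\log|\det Y(z)|\ge\log\det R_0-C\kappa^2.$$
On the other hand, $G\le(\det R_0)^\beta$, by $1+x\le e^x$ and \eqref{Psi}. Thus $Q_\beta\ge e^{-C\kappa^2}G$.

\emph{A lower bound for $N/Q_\beta$.} Now take $\theta=\beta$. Put
$$x=X^{1/2}V,\quad L=ZMZ,\quad\Theta=V^*Y(z)^{-1}V,\quad\mu=\|M\|^2,\quad\omega=\|xM\|^2.$$
The columns $x_k$ of $x$ are unit vectors, and $\mu\ge b$ since $s_i\le1$. We have
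$$P(X+W)=\prod_k(1+\partial_k)\Bigl(e^{\sum z_iw_{ii}}\tr\bigl[(\alpha ZM+Lx^*x+Lw)^2\bigr]\Bigr)\Big|_{z=0}.$$
By \eqref{Wick}, \eqref{tilt} and \eqref{rep}, it follows that
\begin{equation}\label{NQ}
N/Q_\beta=\E\Bigl(\tr\bigl[(\alpha ZM+Lx^*x+\beta L\Theta)^2\bigr]+\beta(\tr L\Theta)^2\Bigr).
\end{equation}
Let $M_k$ be the $k$-th column of $M$. The vector $x(Z-\1)M_k$ involves only the variables of the block not containing $k$. So \eqref{mart} gives
\begin{equation}\label{col}
\E(1+|z_k|^2)\|x(Z-\1)M_k\|^2\le C\kappa\|M_k\|^2.
\end{equation}
Consequently $\E\|xZM\|^2$ and $\E\|xL\|^2$ are at most $C(\omega+\kappa\mu)$. All this also holds with $\bar Z$ in place of $Z$. Clearly $\E\|ZM\|^2$ and $\E\|L\|^2$ are at most $C\mu$. We now bound the real parts of the terms of \eqref{NQ}.

First, $\E z_kz_l=1+O(1/\alpha)$ for $k\ne l$, so
$$\re\E\,\alpha^2\tr(ZMZM)\ge(\alpha^2-C\alpha)\mu.$$

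Second, $\tr(ZMLx^*x)=\sum_kz_k(x\bar ZM_k)^*(xZM_k)$. By \eqref{col}, its mean is $\omega+O(\omega/\alpha+\sqrt{\kappa\omega\mu}+\kappa\mu)$. Hence
$$\re\E\,2\alpha\tr(ZMLx^*x)\ge\alpha\omega-C\alpha\kappa\mu.$$

Third, the numbers $\E z_kz_l$ are real by \eqref{rep}, so $\E\,xLx^*$ is Hermitian. It follows that
$$\re\E\tr\bigl[(xLx^*)^2\bigr]\ge-\E\|x(L-\E L)x^*\|^2\ge-\E\|x(L-M)x^*\|^2.$$
The right side is at least $-C\kappa(\omega+\kappa\mu)$, by \eqref{mart} and the identity
\begin{align*}
x(L-M)x^*={}&\sum_{i\in I}(z_i-1)\bigl(xM_ix_i^*+x_i(xM_i)^*\bigr)\\
&+\sum_{j\in J}(z_j-1)\bigl(xZM_jx_j^*+x_j(x\bar ZM_j)^*\bigr).
\end{align*}

Finally, $\hat R^{1/2}V$ has squared operator norm at most $80\kappa$, and $\|\hat R^{1/2}V\|^2\le80n/\alpha$. So $\Theta$ has operator norm at most $80\kappa$, and $\|\Theta\|^2\le C\kappa^2\alpha$. The terms of \eqref{NQ} that contain $\Theta$ therefore contribute at most
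$$C\bigl(\alpha\kappa\mu+\kappa(\omega+\kappa\mu)+\kappa^2\mu+\kappa^2\alpha\mu\bigr)$$
in absolute value.

Since $\kappa^2\alpha=c^2\alpha^2$, these bounds add up to $N/Q_\beta\ge\alpha^2\mu/2\ge b$ when $c$ is small and $\alpha$ is large.
\end{proof}

\subsection*{One step}

A \emph{step} from a state $(\beta,H,X)$ with $\beta\ge16$ leads to the random triple $(\beta_1,H_1,X+U)$ given by Lemma~\ref{Bartlett}. We denote its quantities by $N_1$, $G_1$, $b_1$. Thus $N=\E N_1$.

Put $R_*=R_{H_1}$ and $\mathcal L=e^{\tr SU}/\E e^{\tr SU}$. We call the law with density $\mathcal L$ the \emph{tilted} law, and write $\tE$ for its expectation. For $R_1>0$ on $H_1$, put
$$W_1=X+U+\beta_1R_1,\qquad y_i=s_iv_i^*W_1v_i,\qquad\Xi=\sum_i\psi(y_i)+\beta_1\Psi(R_1|R_*).$$
By \eqref{crit}, \eqref{Psi} and \eqref{Laplace},
$$G=e^{\tr SX-n}(\det R)^\beta\prod s_i^{-1},\qquad\E e^{\tr SU}=(\det R)^\beta(\det R_*)^{-\beta_1}.$$
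Writing $y_i=e^{y_i-1-\psi(y_i)}$ and using \eqref{Psi} on $H_1$, we deduce
\begin{equation}\label{step}
F(W_1)\,e^{-\beta_1\Psi(R_1)}=G\mathcal Le^{-\Xi}.
\end{equation}

Let $y_i^\circ$ be the value of $y_i$ at $R_1=R_*$. By \eqref{Laplace},
$$\tE e^{tv_i^*Uv_i}=(1-tv_i^*Rv_i)^{-\beta}(1-tv_i^*R_*v_i)^{\beta_1}.$$
Hence, if we add to $y_i^\circ$ a suitable multiple of an independent centered gamma variable of shape $\beta_1$, we get the law of $1-\eps_i+\eps_i\gamma$, where $\beta\gamma$ is a gamma variable of shape $\beta$. By Jensen's inequality, $\tE\phi(y_i^\circ)\le\E\phi(1-\eps_i+\eps_i\gamma)$ for convex $\phi$. We have $\psi(y)\le(y-1)^2/y$ and $1/(1-\eps+\eps\gamma)\le1-\eps+\eps/\gamma$. Therefore
\begin{equation}\label{moments}
\tE\psi(y_i^\circ)\le\frac{\eps_i^2}{\beta-1},\qquad\tE(y_i^\circ)^{-8}\le C.
\end{equation}
In particular, the new triple is almost surely a state.

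Put $\Delta=\min_{R_1}\Xi$. By \eqref{step}, the minimum is attained at the maximizer of the new state, and $G_1=G\mathcal Le^{-\Delta}$. The new value of $s_i$ is $s_i/y_i\ge s_i/(2+2\Delta)$. Thus
\begin{equation}\label{Gb}
G_1b_1\ge\tfrac14Gb\,\mathcal Le^{-3\Delta}.
\end{equation}

For $20\le K\le40$, call a state \emph{$K$-regular} if
\begin{equation}\label{reg1}
\sum_i(\eps_i-80\beta/\alpha)_+\le\kappa\beta^2
\end{equation}
and there is a subspace $H_1\subseteq H$ of codimension at most $\beta/2$ such that
\begin{gather}
R_{H_1}\le K\kappa\1,\label{reg2}\\
d_i>0\quad\text{and}\quad\alpha v_i^*R_{H_1}v_i\le Kd_i\qquad(i\in[n]).\label{reg3}
\end{gather}
The initial state does not satisfy \eqref{reg3}. It satisfies \eqref{reg1} trivially. It also satisfies \eqref{reg2}: by \eqref{crit} we have $R\ge\1$ and $\tr(R-\1)=\tr SR=n/\alpha\le\kappa\alpha$, so it suffices to remove the eigenvectors of $R$ with eigenvalue greater than $1+2\kappa$.

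The \emph{halving step} from a regular state or from the initial state uses this $H_1$ and $\beta_1=\beta-\lfloor\beta/2\rfloor$.

\begin{lemma}\label{halving}
There is an absolute constant $C_0\ge1$ such that the following hold for the initial state and for all regular states with $\beta\ge6000\kappa$.

{\rm(a)} For any step, $\tE\Delta\le C_0\kappa\beta$.

{\rm(b)} In the halving step, suppose that $R_1>0$ on $H_1$ and $\mathcal K\subseteq[n]$ satisfy $\sum_{i\in\mathcal K}v_iv_i^*/v_i^*W_1v_i\le\1$ on $H_1$. Put $\eps_i'=\beta_1v_i^*R_1v_i/v_i^*W_1v_i$. Then
$$\sum_{i\in\mathcal K}(\eps_i'-80\beta_1/\alpha)_+\le80\kappa\beta_1\Psi(R_1|R_*).$$

{\rm(c)} In the halving step, every event $\mathcal B$ satisfies
$$\E\bigl(|N_1|;\mathcal B\bigr)\le Gb\,e^{C_0\kappa\beta}\,\tE\bigl(e^{-\Delta};\mathcal B\bigr)^{1/2}.$$
\end{lemma}

\begin{proof}
(a) Since $0\le\eps_i\le1$ and $n\le\kappa\alpha^2$, condition \eqref{reg1} gives $\sum\eps_i^2\le C\kappa\beta^2$. Now use $\Delta\le\sum\psi(y_i^\circ)$ and \eqref{moments}.

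(b) For the initial state, the left side is zero. Otherwise, we have $R_1\le2R_*+R_+$, where
$$R_+=R_*^{1/2}\bigl(R_*^{-1/2}R_1R_*^{-1/2}-2\1_{H_1}\bigr)_+R_*^{1/2}.$$
By \eqref{reg3}, the $i$-th term is at most $\beta_1v_i^*R_+v_i/v_i^*W_1v_i$. So the sum is at most $\beta_1\tr R_+$. By \eqref{reg2} and $(y-2)_+\le2\psi(y)$, we have $\tr R_+\le80\kappa\Psi(R_1|R_*)$.

(c) Rescale so that all $s_i=1$, and polarize the off-diagonal entries of $w$ in \eqref{P}. This writes $P$ as a linear combination of products, with coefficients of total modulus at most $\alpha^Cb$. Each product arises from $F$ by deleting at most four factors and inserting at most two factors $(v_k+\zeta v_l)^*W(v_k+\zeta v_l)$ with $\zeta^4=1$.

Consider one such product in the new state. If an inserted factor vanishes identically there, the product contributes nothing. Otherwise apply Lemma~\ref{upper}, let $R_1$ be the operator it supplies, and write $\Psi=\Psi(R_1|R_*)\le\Xi/\beta_1$. Part (b) applies to the undeleted indices. So the product of the exponential correction factors in Lemma~\ref{upper} is at most $\exp(C\kappa\beta+640\kappa\Psi)$.

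At $W_1$, an inserted factor is at most $2y_k+2y_l\le8+8\Xi$. A deleted factor is $y_k\ge e^{-1-\Psi}y_k^\circ$, because $R_1\ge e^{-1-\Psi}R_*$. Put $\Upsilon=1+\sum(y_k^\circ)^{-4}$. By \eqref{step}, the bound of Lemma~\ref{upper} is at most
$$G\mathcal L\Upsilon\,(8+8\Xi)^2\exp(C\kappa\beta+644\kappa\Psi-\Xi)\le G\mathcal L\Upsilon\exp(C\kappa\beta-\Delta/2).$$
Here we used $644\kappa\Psi\le\Xi/4$ and $\Xi\ge\Delta$. Sum over the products and apply the Cauchy--Schwarz inequality. By \eqref{moments}, $\tE\Upsilon^2\le Cn^2$. The powers of $\alpha$ are absorbed in the exponential, since $\kappa\beta\ge c^2\alpha$.
\end{proof}

Condition \eqref{reg3} is created by the first step.

\begin{lemma}\label{first}
Consider the halving step from the initial state. Outside an event of tilted probability at most $e^{-\alpha^2/40}$, all $v_i^*Uv_i$ are positive, and there is a subspace $H'\subseteq H_1$ of codimension at most $\alpha/8$ with
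$$\alpha v_i^*R_{H'}v_i\le20\,v_i^*Uv_i\qquad(i\in[n]).$$
\end{lemma}

\begin{proof}
Positivity holds almost surely, as $g_1^*v_i\ne0$. Start with $H'=H_1$, and as long as some index $i$ violates the inequality, replace $H'$ by $H'\cap v_i^\perp$. Put $p=\lfloor\alpha/8\rfloor$. We bound the probability that given indices $i_1,\dots,i_p$ are successive violators.

Condition on the components of the vectors $g_l$ orthogonal to $H_1$. Under the tilted law, their components in $H_1$ are then independent Gaussian vectors with covariance $R_*$ and some means. Condition further on the numbers $g_l^*v_{i_j}$ for all $l$ and all $j<t$. The covariance becomes $R_{H'}$, where $H'=H_1\cap\{v_{i_1},\dots,v_{i_{t-1}}\}^\perp$.

For $v=v_{i_t}$, the $\lfloor\alpha/2\rfloor$ variables $g_l^*v$ are now independent complex Gaussians of variance $\sigma^2=v^*R_{H'}v$. A violation requires $\sigma>0$, and then $\exp(-|g_l^*v|^2/\sigma^2)$ has mean at most $1/2$. So the conditional probability of a violation is at most $e^{\alpha/20}2^{-\lfloor\alpha/2\rfloor}\le e^{-\alpha/4}$. The procedure therefore makes $p$ replacements with probability at most $(ne^{-\alpha/4})^p\le e^{-\alpha^2/40}$.
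\end{proof}

\subsection*{The induction}

Let $C_1$ be a large absolute constant, chosen after $C_0$ and before $c$. Put $\beta^{(0)}=\alpha$ and $\beta^{(l+1)}=\beta^{(l)}-\lfloor\beta^{(l)}/2\rfloor$, and stop at the first index $\ell$ with $\beta^{(\ell)}<2C_1\kappa$. Then $\ell\ge1$, $\beta^{(\ell)}\ge C_1\kappa$, and the ratios of consecutive terms lie in $[0.5,0.6]$. Put
$$\delta_l=\sqrt{1280\,C_0\kappa/\beta^{(l)}},\qquad K_l=20\prod_{j=1}^l(1+\delta_j).$$
For large $C_1$ we have $\sum\delta_l\le\log2$, so $K_l\le40$. By the states of \emph{level} $l\ge1$ we mean the $K_l$-regular states with $\beta=\beta^{(l)}$. Level $0$ consists of the initial state. We prove by downward induction that
\begin{equation}\label{goal}
N\ge e^{-20C_0\kappa\beta}\,Gb
\end{equation}
on every level.

\emph{Level $\ell$.} Let $H_1$ be the subspace given by regularity, and $R_*=R_{H_1}$. Consider
$$T=R_*^{1/2}\Bigl((1+\eta)\sum\frac{v_iv_i^*}{d_i}-S\Bigr)R_*^{1/2}
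=\sum_i\frac{\eta+\eps_i}{d_i}\,R_*^{1/2}v_iv_i^*R_*^{1/2}.$$
If $\eps_i\le\eta$, the coefficient is at most $4\eta s_i$. By \eqref{crit} and \eqref{reg2}, these terms add up to an operator of norm at most $160\eta\kappa$, which is at most $1/4$ for small $c$.

For small $c$ we also have $\eta\ge160\beta/\alpha$, so the other indices satisfy $\eta+\eps_i\le4(\eps_i-80\beta/\alpha)$. By \eqref{reg1} and \eqref{reg3}, their terms have total trace at most
$$160\kappa\beta^2/\alpha\le320\,C_1c^2\beta\le\beta/16.$$
Hence $T\le\frac12\1$ on a subspace of $H_1$ of codimension at most $\beta/4$. Let $H_2$ be its image under $R_*^{1/2}$. By \eqref{crit},
$$\tfrac12R^{-1}+(1+\eta)\sum v_iv_i^*/d_i\le\1\qquad\text{on }H_2.$$

The codimension of $H_2$ in $H$ is at most $3\beta/4$, so we may make a step to $H_2$ with $1\le\beta_1<2$. A step can only increase the $d_i$. Thus every resulting state satisfies the hypotheses of Lemma~\ref{last} with $\hat R=2R_{H_2}$. By \eqref{Gb}, Lemma~\ref{halving}(a) and Jensen's inequality,
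$$N\ge e^{-C\kappa^2}\,\E G_1b_1\ge\tfrac14e^{-C\kappa^2-3C_0\kappa\beta}\,Gb.$$
Since $\beta\ge C_1\kappa$ and $C_1$ is large, this implies \eqref{goal}.

\emph{Level $l<\ell$.} Make the halving step. Let $\mathcal B$ be the event $\Delta>40C_0\kappa\beta$. If $l=0$, add to it the exceptional event of Lemma~\ref{first}. We claim that outside $\mathcal B$ the new state belongs to level $l+1$.

Its maximizer $R_1$ satisfies $\Psi(R_1|R_*)\le\Delta/\beta_1\le80C_0\kappa$. By \eqref{crit}, Lemma~\ref{halving}(b) applies with $\mathcal K=[n]$. It gives \eqref{reg1} for the new state, provided that $C_1\ge6400C_0$.

Write $\delta=\delta_{l+1}\le1$. Since $\psi(1+\delta)\ge\delta^2/4$, at most $320C_0\kappa/\delta^2=\beta_1/4$ eigenvalues of $R_*^{-1/2}R_1R_*^{-1/2}$ exceed $1+\delta$. So $(1+\delta)R_1^{-1}\ge R_*^{-1}$ on a subspace $H''\subseteq H_1$ of codimension at most $\beta_1/4$. If $l=0$, intersect $H''$ with the subspace $H'$ of Lemma~\ref{first}; the codimension remains at most $\beta_1/2$. Now $(R_1)_{H''}\le(1+\delta)R_{H''}$. Moreover $R_{H''}\le R_*$, and $R_{H''}\le R_{H'}$ if $l=0$. This gives \eqref{reg2} and \eqref{reg3} for the new state with $K=K_{l+1}$, and proves the claim.

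In particular, $N_1\ge0$ outside $\mathcal B$, by the induction hypothesis. By Lemma~\ref{halving}(a) and Lemma~\ref{first}, with tilted probability at least $1/4$ we are outside $\mathcal B$ and have $\Delta\le2C_0\kappa\beta$. The induction hypothesis, \eqref{Gb} and $\beta_1\le0.6\beta$ therefore give
$$\E(N_1;\mathcal B^c)\ge\tfrac1{16}e^{-20C_0\kappa\beta_1-6C_0\kappa\beta}\,Gb\ge\tfrac1{16}e^{-18C_0\kappa\beta}\,Gb.$$
On the other hand, by Lemma~\ref{halving}(c),
$$\E(|N_1|;\mathcal B)\le e^{C_0\kappa\beta}\bigl(e^{-40C_0\kappa\beta}+e^{-\alpha^2/40}\bigr)^{1/2}Gb\le2e^{-19C_0\kappa\beta}\,Gb.$$
As $\kappa\beta$ is large, \eqref{goal} follows.

On level $0$, inequality \eqref{goal} gives $\W_{\alpha,\C^n}P\ge0$. This holds whenever $\alpha$ exceeds an absolute constant and $n\le c\alpha^{5/2}$. Both conditions follow from $\alpha\ge C_*n^{2/5}$ for a suitable $C_*$, so Theorem~\ref{main} is proved.\hfill$\square$

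\section*{References}
\begingroup\parindent=0pt\parskip=\medskipamount

[AE] N.\ Anari and F.\ Ebrahimnejad, Optimal $e^{(\gamma+o(1))n}$-approximation of the permanent of positive semidefinite matrices, arXiv:2605.21946.

[AGOS] N.\ Anari, L.\ Gurvits, S.\ Oveis Gharan and A.\ Saberi, Simply exponential approximation of the permanent of positive semidefinite matrices, FOCS 2017, 914--925.

[BC] F.\ Barthe and D.\ Cordero-Erausquin, A Gaussian correlation inequality for plurisubharmonic functions, preprint, 2024.

[Br] P.\ Br\"and\'en, Solutions to two problems on permanents, Linear Algebra Appl.\ 436 (2012), 53--58; arXiv:1104.3531.

[FK] J.\ Faraut and A.\ Kor\'anyi, Analysis on Symmetric Cones, Oxford University Press, 1994.

[F] P.\ E.\ Frenkel, Remarks on the $\alpha$--permanent, Math.\ Res.\ Lett.\ 17 (2010), 795--802; arXiv:0912.1018.

[G] L.\ Gurvits, Van der Waerden/Schrijver--Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all, Electron.\ J.\ Combin.\ 15 (2008), R66.

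[J] A.-A.\ A.\ Jucys, Symmetric polynomials and the center of the symmetric group ring, Rep.\ Math.\ Phys.\ 5 (1974), 107--112.

[KN] S.\ Kuriki and Y.\ Numata, Graph presentations for moments of noncentral Wishart distributions and their applications, Ann.\ Inst.\ Statist.\ Math.\ 62 (2010), 645--672.

[L] E.\ H.\ Lieb, Proofs of some conjectures on permanents, J.\ Math.\ Mech.\ 16 (1966), 127--134.

[MSS] A.\ W.\ Marcus, D.\ A.\ Spielman and N.\ Srivastava, Interlacing families II: mixed characteristic polynomials and the Kadison--Singer problem, Ann.\ of Math.\ 182 (2015), 327--350.

[OG] F.\ Ouimet and D.\ Greaves, A proof of the strong Gaussian product inequality conjecture, arXiv:2609.20234.

[SS] A.\ D.\ Scott and A.\ D.\ Sokal, Complete monotonicity for inverse powers of some combinatorially defined polynomials, Acta Math.\ 213 (2014), 323--392.

[Sh] T.\ Shirai, Remarks on the positivity of $\alpha$-determinants, Kyushu J.\ Math.\ 61 (2007), 169--189.

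[ShT] T.\ Shirai and Y.\ Takahashi, Random point fields associated with certain Fredholm determinants I, J.\ Funct.\ Anal.\ 205 (2003), 414--463.

[V] D.\ Vere-Jones, A generalization of permanents and determinants, Linear Algebra Appl.\ 111 (1988), 119--124.

[W] H.\ Wang, A subharmonicity principle with applications to product inequalities, arXiv:2611.40994.

[WF] W.\ K.\ Wootters and B.\ D.\ Fields, Optimal state-determination by mutually unbiased measurements, Ann.\ Physics 191 (1989), 363--381.

[YP] C.\ Yuan and P.\ A.\ Parrilo, Maximizing products of linear forms, and the permanent of positive semidefinite matrices, arXiv:2002.04149.

\endgroup
\end{document}
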